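\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\DC}{\mathbf{\Delta}C}
\newcommand{\bDC}{{}^{0}\!\mathbf{\Delta}C}
\newcommand{\bbD}{{}^{01}\!\mathbf{\Delta}}
\newcommand{\Top}{\mathcal{T}\!\mathit{op}}
\newcommand{\Homeo}{\mathrm{Homeo}^{+}(S^1)}

\begin{document}

\title[Uniqueness of the cyclic bar construction]{Uniqueness and symmetries of the cyclic bar construction on $A_\infty$ $H$-spaces}
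\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeltveit made the cyclohedra into a module over the cyclic category enriched by the associahedra, and used this to define the cyclic bar construction on an $A_\infty$ $H$-space. We strengthen his existence theorem to a characterization. Among Hausdorff operads with $P(0)=P(1)=*$ and Hausdorff modules with embedded faces, the associahedra and cyclohedra are the only pair whose $2$-sided and cyclic realizations extend ordinary geometric realization. The degeneracy maps and the cyclic symmetry are forced as well. The automorphisms of the cyclic realization are exactly the symmetric homeomorphisms of the circle. If other degeneracy maps are allowed, a group of circle homeomorphisms can be made to act if and only if it lies in a countable union of compact sets.
\end{abstract}

\maketitle

\section{Introduction}
Stasheff \cite{St} built the bar construction on an $A_\infty$ $H$-space $A$ from the spaces $K_{n+2}\times A^n$, where $K_n$ is the associahedron. Angeltveit \cite{An} built the cyclic bar construction from the cyclohedra $W_n$ of Bott and Taubes \cite{BT}. His main theorem \cite[Theorem 4.9]{An} makes the cyclohedra into a functor $\W:(\DC_+)_\K^{op}\to\Top$, where the cyclic category has been enriched using the associahedra operad $\K$. He also shows that the realizations defined by $\K$ and $\W$ give back the usual geometric realization of a simplicial space \cite[Propositions 4.7 and 4.15]{An}.

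These are existence results, and they involve choices. The combinatorics of the polytopes does not determine the degeneracy maps, which encode the unit of $A$. Moreover, the definitions make sense for any non-$\Sigma$ operad $P$ and any module $R$ in place of $\K$ and $\W$.

In this paper we show that there is only one solution. Suppose that $P(0)=P(1)=*$, that all the spaces are Hausdorff, and that the face maps of $R$ are injective. Our main result, Theorem \ref{main}, says that \emph{the $2$-sided and cyclic realizations both extend geometric realization if and only if $(P,R)$ is isomorphic to $(\K,\W)$}, with the degeneracy maps that come from configuration spaces. Nothing is assumed about the dimension, cell structure or homotopy type of $P(n)$ and $R(n)$. The module $R$ need only be defined on based cyclic sets. It then extends to the whole cyclic category, and the extension is unique up to unique isomorphism. The same pair is also characterized by preservation of finite limits together with a connectivity condition.

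We then determine the symmetries of the construction. Drinfeld \cite{Dr} observed that the whole group $\Homeo$ of orientation-preserving homeomorphisms acts on the realization of a cyclic set. For the realization defined by $\W$, the group of natural automorphisms turns out to be Gardiner and Sullivan's group of symmetric homeomorphisms \cite{GS} (Theorem \ref{symm}). One can do better by giving up the $2$-sided comparison. For the associahedra with the degeneracy maps given by metric trees, we find uncountably many module structures on the cyclohedra, each of which extends geometric realization and gives a strict circle action. Theorem \ref{groups} gives the exact limit: \emph{a subgroup of $\Homeo$ acts for some choice of degeneracy maps if and only if it lies in a countable union of compact sets}. In particular Drinfeld's theorem fails for every choice.

The module structure on the cyclohedra goes back to Stasheff and Markl, see \cite{Ma}, and the configuration space models are studied in \cite{AS,Si,LTV}. That rotations act in the configuration space model is clear from Salvatore's configuration spaces with summable labels \cite{Sa1}. Salvatore also proved that the tree and configuration space operads are isomorphic if the zeroth space is left out \cite{Sa1,Sa2}. We will see that this fails when it is kept. For ordinary simplicial sets, the set-valued realizations which preserve finite limits are classified by linear orders, a theorem of Joyal \cite[VIII.8]{MM}, and Connes and Consani \cite{CC} classified their cyclic structures by ordered groups. We use both ideas. Kupers \cite{Ku} showed that homeomorphisms do not act on compactified configuration spaces in dimension at least $2$, by an argument which does not apply to the circle. All our statements are about homeomorphisms. Homotopy invariance is treated in \cite{AnR}.

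\subsection*{Organization}
In section \ref{sec:real} we recall the framework of \cite{An} and describe a module which extends geometric realization in terms of one function of three variables. In section \ref{sec:unique} we prove the main theorem. In section \ref{sec:trees} we construct the modules over the operad of metric trees, and in section \ref{sec:sym} we compute the symmetry groups.

\section{Operads and geometric realization} \label{sec:real}
We work in the category $\Top$ of compactly generated weak Hausdorff spaces. By an operad we mean a non-$\Sigma$ operad $P$ of nonempty Hausdorff spaces with $P(0)=P(1)=*$. We call an operad or a module compact if all of its spaces are compact.

\subsection*{Enriched categories}
Let $\bbD$ be the category of finite totally ordered sets with distinct endpoints $0$ and $1$, and nondecreasing maps preserving the endpoints. We describe an object $S$ of the cyclic category $\DC$ by its universal cover $\tilde S$. This is an ordered set isomorphic to $\Z$ with a positive shift $\sigma$, and $S=\tilde S/\sigma$. A morphism is a nondecreasing map $\tilde S\to\tilde T$ commuting with $\sigma$, up to composition with powers of $\sigma$. The category $\DC_+$ contains the empty set as well. In the based category $\bDC$, the set $\tilde S$ has a basepoint $0$ which the maps preserve. Sending $S$ to $[0,\sigma 0]$ identifies $\bDC$ with $\bbD$, and both are equivalent to $\bD^{op}$.

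Let $\A$ be one of these categories. The fibers of a morphism $f:S\to T$ are totally ordered, and following \cite[Definition 3.1]{An} we put
\[
P[f]=\prod_{t\in T}P(f^{-1}(t)),\qquad \A_P(S,T)=\coprod_{f\in\A(S,T)}P[f].
\]
A left $\A_P$-module is a continuous functor $X:\A_P\to\Top$. A right $\A_P$-module is a continuous functor $R:\A_P^{op}\to\Top$, and we always require its values to be Hausdorff. We write the actions as $pu$ and $\xi p$, we write $R(n)$ for the value on a set with $n$ elements, and we set
\[
|X|_R=R\otimes_{\A_P}X .
\]
If $f$ is injective then $P[f]$ is a point. Its action on a right module is a degeneracy map, and we refer to it as restriction. The operad $P$ is itself a right $\bbD_P$-module, and its elements can be restricted to arbitrary subsets.

The $2$-sided bar construction is the realization of $S\mapsto M\times A^{S-\{0,1\}}\times N$ using $P$. The cyclic bar construction is the realization of $S\mapsto M\times A^{S-\{0\}}$ using a right $\bDC_P$-module $R$. When $M=A$, this last functor is defined on all of $\DC_P$.

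\subsection*{Geometric modules}
Now let $\A$ be $\bbD$ or $\bDC$. A simplicial set is a left $\A_P$-module via the projection $\A_P\to\A$.

\begin{definition}
A right $\A_P$-module $R$ is \emph{classical} if, for simplicial sets $X$, the space $|X|_R$ is naturally homeomorphic to the usual geometric realization. It has \emph{embedded faces} if $R(T)\times P[f]\to R(S)$ is injective for every surjection $f:S\to T$. It is \emph{geometric} if it has both properties.
\end{definition}

The module $P$ always has embedded faces, because for surjective $f$ both $\xi$ and the components of $p$ are restrictions of $\xi p$.

For $S\in\bbD$, let $\Delta(S)$ be the simplex of nondecreasing maps $x:S\to[0,1]$ preserving the endpoints. For $S\in\DC$, let $\Lambda(S)$ be the space of nondecreasing maps $x:\tilde S\to\R$ with $x_{\sigma i}=x_i+1$, modulo integer translations. For $S\in\bDC$, let $\Delta(S)\subset\Lambda(S)$ be the simplex where $x_0=0$. In each case we call $x$ a configuration, and we call it \emph{strict} if it is injective. Every configuration factors uniquely as $x=yf$ with $f$ surjective and $y$ strict.

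The space $D(S)=|\A(S,-)|_R$ is the quotient of $R(S)$, formed in $\Top$, by the relations $\xi p\sim\xi p'$ for $f$ surjective and $p,p'\in P[f]$. Since realization preserves colimits, $R$ is classical exactly when $D\cong\Delta$ as functors on $\A^{op}$. For a classical module we fix such an isomorphism and write $\rho:R(S)\to\Delta(S)$ for the resulting natural surjection.

\begin{lemma} \label{fibers}
Let $R$ be classical, and suppose that $P$ is compact or that $R=P$. Then $R$ is compact. There is exactly one element $\eta_y$ over each strict configuration $y$, and the fiber of $\rho$ over $x=yf$ is $\eta_yP[f]$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $\partial R(S)$ be the union of the images of $R(T)\times P[f]$ for the nonbijective surjections $f:S\to T$. It is compact. (When $R=P$ we have $|T|\geq2$, so the fibers of $f$ are smaller than $S$.) All the relations defining $D(S)$ take place in $\partial R(S)$, so $D(S)$ is a pushout along the closed inclusion $\partial R(S)\to R(S)$. Such a pushout agrees with the one in topological spaces. Thus $\rho$ is a quotient map, and it takes $R(S)-\partial R(S)$ homeomorphically onto the complement of $\rho(\partial R(S))$. By naturality this complement is the set of strict configurations.

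An open neighborhood of $\partial R(S)$ is saturated, so its complement is homeomorphic to a closed subset of $\Delta(S)$. Hence $R(S)$ is compact. Finally, by induction every element has the form $\eta_yp$ with $p\in P[f]$ and $f$ surjective, and this element lies over $yf$.
\end{proof}

A \emph{decorated configuration} is a pair $(x,q)$, where $x=yf$ as above and $q\in P[f]$. For the rest of this section $P$ is compact. If $R$ is geometric, Lemma \ref{fibers} identifies the set $R(S)$ with the set of decorated configurations with $x\in\Delta(S)$. Equivalently, there is a natural bijection
\begin{equation} \label{flat}
R(S)\cong\varinjlim_F\A_P(S,F).
\end{equation}
Here $F$ runs over the finite subsets of $[0,1]$ containing the endpoints, or over the finite subsets of $S^1=\R/\Z$ containing $0$. So only the topology on $R$ is unknown. The next result extends the formula for geometric realization found by Besser, Grayson and Drinfeld, see \cite{Dr}.

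\begin{proposition} \label{limits}
If $R$ is geometric, then the underlying set of $|X|_R$ is $\varinjlim_FX(F)$, and $|-|_R$ preserves finite limits.
\end{proposition}

\begin{proof}
By \eqref{flat}, the tensor product formed in sets is $\varinjlim_FX(F)$. An inclusion $F\subset F'$ has a left inverse in $\A_P$, so the maps in this system are injective. Given $S$ and $S'$, let $C$ be the compact Hausdorff space of all
\[
(\eta,p,p')\in R(T)\times\A_P(S,T)\times\A_P(S',T),\qquad |T|\leq|S|+|S'|,
\]
with one $T$ of each cardinality. Then $(\xi,u)\in R(S)\times X(S)$ and $(\xi',u')\in R(S')\times X(S')$ are equivalent exactly when some point of $C$ satisfies $\xi=\eta p$, $\xi'=\eta p'$ and $pu=p'u'$. The map $C\to R(S)\times R(S')$ is proper, so its product with any identity map is closed. Hence the equivalence relation is closed, and the quotient is already weak Hausdorff. This proves the first claim.

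Filtered colimits of sets commute with finite limits, so it remains to compare the topologies for products and equalizers. It is enough to show that $|Z|_R\to|X|_R\times|Y|_R$ is a closed map whenever $Z\subset X\times Y$ is a levelwise closed submodule. Let $N\subset|Z|_R$ be closed. The preimage of its image in $R(S)\times R(S')\times X(S)\times Y(S')$ is the image of the closed subset
\[
\{(\eta,p,p',u,v)\mid (pu,p'v)\in Z(T)\text{ and }[\eta,(pu,p'v)]\in N\}
\]
of $C\times X(S)\times Y(S')$. Here we use the left inverses again: an element of $X(F)\times Y(F)$ which lands in $Z(F')$ lies in $Z(F)$. So this preimage is closed. Products of quotient maps in $\Top$ are quotient maps, and the result follows.
\end{proof}

Let $R$ be a geometric $\bDC_P$-module, and put
\[
E_R(S)=|\DC_P(S,-)|_R\qquad\text{for }S\in\DC .
\]
By Proposition \ref{limits}, the points of $E_R(S)$ are the decorated configurations with $x\in\Lambda(S)$. Each comes from $R(T)\times\DC_P(S,T)$ with $|T|\leq|S|+1$. A weak Hausdorff image of a compact Hausdorff space is compact Hausdorff, so $E_R$ is a compact right $\DC_P$-module. The map $E_R(S)\to\Lambda(S)$ is continuous, and for based $S$ the subspace where $x_0=0$ is $R(S)$. For a left $\DC_P$-module $X$ we have
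\begin{equation} \label{induce}
|X|_R\cong E_R\otimes_{\DC_P}X .
\end{equation}

\subsection*{Gauges}
In this subsection we assume in addition that $P(2)=\{m\}$ and that $m\circ_1m\neq m\circ_2m$. We fix a continuous function $\phi:P(3)\to[0,1]$ with $\phi(m\circ_1m)=0$ and $\phi(m\circ_2m)=1$. We say that $P$ is \emph{separated by triples} if $\phi$ is injective and the elements of each $P(n)$ are determined by their restrictions to three-element subsets.

\begin{definition}
A \emph{gauge} is a continuous function $\tau(x,y,z)\in[0,1]$, defined for $x\leq y\leq z$ with $0<z-x\leq1$, which is invariant under integer translations and satisfies $\tau(x,x,z)=0$ and $\tau(x,z,z)=1$.
\end{definition}

The basic example is
\[
t(x,y,z)=\frac{y-x}{z-x}.
\]
Given a gauge and $i<j<k\leq\sigma i$ in $\tilde S$, define $\tau_{ijk}(x,q)$ to be $\tau(x_i,x_j,x_k)$ if $x_i<x_k$, and $\phi(q|_{ijk})$ if $x_i=x_k$. For $p\in P[f]$ we then have
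\begin{equation} \label{comp}
\tau_{ijk}(\xi p)=\begin{cases}
\tau_{f(i)f(j)f(k)}(\xi)&\text{if }f(i)<f(j)<f(k),\\
0&\text{if }f(i)=f(j)<f(k),\\
1&\text{if }f(i)<f(j)=f(k),\\
\phi(p|_{ijk})&\text{if }f(i)=f(k).
\end{cases}
\end{equation}
We call $\tau$ a gauge \emph{for $R$} if all the functions $\tau_{ijk}$ are continuous on the spaces $E_R(S)$.

\begin{lemma} \label{gauge}
Every geometric $\bDC_P$-module has a gauge.
\end{lemma}

\begin{proof}
By restriction it is enough to consider $S=\{i,j,k\}$ with $i<j<k<\sigma i$. Let $Z\subset E_R(S)$ be the closed subset where $x$ is not strict. It is a quotient of the disjoint union of the compact spaces $E_R(T)\times P[f]$ for the nonbijective surjections $f$. By \eqref{comp}, the function $t_{ijk}$ pulls back to $0$, $1$ or $\phi(p)$, unless $f(i)<f(j)<f(k)=\sigma f(i)$. In that case it pulls back to $x_j-x_i$. So $t_{ijk}$ is continuous on $Z$. Extend it to a map $E_R(S)\to[0,1]$ by the Tietze theorem. Where $x_i<x_k$ the extension depends only on $x$, so it descends along the quotient map $E_R(S)\to\Lambda(S)$ to the required gauge.
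\end{proof}

We represent an element of $\Homeo$ by a lift $h:\R\to\R$. It acts on decorated configurations by $h_*(x,q)=(hx,q)$, and this commutes with the action of $\DC_P$.

\begin{lemma} \label{criterion}
Let $R$ and $R'$ be geometric, with gauges $\tau$ and $\tau'$. If $h_*:E_R\to E_{R'}$ is an isomorphism, then
\begin{equation} \label{asym}
\tau'(hx,hy,hz)-\tau(x,y,z)\longrightarrow0\quad\text{uniformly as }z-x\to0 .
\end{equation}
The converse holds if $P$ is separated by triples.
\end{lemma}

\begin{proof}
The function $\tau'_{ijk}\circ h_*-\tau_{ijk}$ on $E_R(S)$ is continuous where $x_i<x_k$ and vanishes where $x_i=x_k$. By compactness, all these functions are continuous if and only if \eqref{asym} holds. If $P$ is separated by triples, then $x$ and the $\tau'_{ijk}$ separate the points of the compact space $E_{R'}(S)$ and hence define its topology. In that case \eqref{asym} makes $h_*$ a continuous bijection of compact Hausdorff spaces.
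\end{proof}

We can also start from a gauge. Let $E^\tau(S)$ be the set of decorated configurations with $x\in\Lambda(S)$, with the coarsest topology for which $x$ and all the $\tau_{ijk}$ are continuous.

\begin{lemma} \label{construct}
Suppose that $P$ is separated by triples, that $\tau$ is invariant under all translations, and that each $E^\tau(S)$ is compact. Then $R(S)=E^\tau(S)/S^1$ and $R(\varnothing)=*$ define a right $(\DC_+)_P$-module. Its restriction to $\bDC_P$ is geometric with gauge $\tau$, and $S^1$ acts continuously and naturally on $|X|_R$ for left $\DC_P$-modules $X$.
\end{lemma}

\begin{proof}
The spaces $E^\tau(S)$ are Hausdorff, and $\DC_P$ acts continuously by \eqref{comp}. Rotations act continuously and commute with $\DC_P$. For based $S$ we can identify $R(S)$ with the subspace where $x_0=0$. Then $R(S)\to\Delta(S)$ is a quotient map with fibers $\eta_yP[f]$, so $R$ is classical. It has embedded faces for the same reason that $P$ does. The map $E_R(S)\to E^\tau(S)$ is a continuous bijection, hence a homeomorphism. The last claim now follows from \eqref{induce}.
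\end{proof}

\section{Uniqueness of the associahedra and cyclohedra} \label{sec:unique}
We first recall the configuration space models, see \cite{Si} and \cite[\S4]{LTV}. For a totally ordered set $S$, the associahedron $\K(S)$ is the closure of the set of vectors $(t(x_i,x_j,x_k))_{i<j<k}$, where $x:S\to\R$ is strictly increasing. We write $t_{ijk}$ for the coordinates. Thus $K_3=[0,1]$, we take $\phi$ to be the identity, and $\K$ is separated by triples. The operad structure is given by formula \eqref{comp}. A point of $\K(S)$ has an underlying configuration $x_j=t_{0j1}$, and $t_{ijk}=t(x_i,x_j,x_k)$ whenever $x_i<x_k$. So the fiber over $x=yf$ is $\eta_y\K[f]$, and $\K$ is a geometric $\bbD_\K$-module.

The space $E^t(S)$ is the Axelrod--Singer compactification of the space of strict configurations on the circle, and $\W(S)=E^t(S)/S^1$ is the cyclohedron \cite{BT}. This is the functor of \cite[Theorem 4.9]{An}. It is geometric by Lemma \ref{construct}.

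\begin{theorem} \label{main}
Let $P$ be an operad and let $R$ be a right $\bDC_P$-module. The following are equivalent.
\begin{enumerate}
\item The pair $(P,R)$ is isomorphic to $(\K,\W)$.
\item Both $P$ and $R$ are classical, and $R$ has embedded faces.
\item The spaces $P(3)$ and $R(2)$ are path connected, and the functors $|-|_P$ and $|-|_R$ preserve finite limits.
\end{enumerate}
When these hold, the isomorphism $P\cong\K$ is unique and $R$ extends to a right $\DC_\K$-module. Every such extension is isomorphic to $\W$ by a unique isomorphism.
\end{theorem}

By Proposition \ref{limits} we already know that (1) implies (2) and (3). The rest of this section proves the other assertions.

\subsection*{The associahedra}
We begin with a functional equation. To solve it we use Solodov's theorem \cite[Theorem 6.12]{Gh}, in the following form. Let $\Gamma$ be a nonabelian group of increasing homeomorphisms of $\R$, in which every element other than the identity has at most one fixed point. Then there is a nonconstant nondecreasing map $h:\R\to\R$ such that for each $\gamma\in\Gamma$ we have $h\gamma=\bar\gamma h$ for some increasing affine map $\bar\gamma$.

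\begin{lemma} \label{equation}
Let $\tau(x,y,z)\in[0,1]$ be defined and continuous for $0\leq x\leq y\leq z\leq1$ with $x<z$. Suppose that each $\pi_{xz}=\tau(x,-,z)$ is a nondecreasing surjection $[x,z]\to[0,1]$, that $\pi_{01}$ is the identity, and that
\begin{equation} \label{selfsim}
\tau(\pi_{xz}a,\pi_{xz}b,\pi_{xz}c)=\tau(a,b,c)
\end{equation}
whenever $x\leq a\leq b\leq c\leq z$ and $\pi_{xz}a<\pi_{xz}c$. Then there is an increasing homeomorphism $h$ of $[0,1]$ with $h(\tau(x,y,z))=t(hx,hy,hz)$.
\end{lemma}

\begin{proof}
Write $[y:z]=\tau(0,y,z)$. A special case of \eqref{selfsim} is
\begin{equation} \label{divide}
\big[[x:z]:[y:z]\big]=[x:y]\qquad\text{if }x\leq y\leq z\text{ and }[y:z]>0 .
\end{equation}

First we show that $[y:z]>y$ for $0<y\leq z<1$. Otherwise $[y:z]\leq y<z$. Put $z_0=1$ and $z_1=z$. By the intermediate value theorem we can choose $z_{n+1}\in(y,z_n)$ inductively with $[z_{n+1}:z]=z_n$. Then \eqref{divide} gives $[z_{n+1}:z_n]=[z_n:z_{n-1}]=\dots=z$. The $z_n$ decrease to some $e>0$, so $z=[e:e]=1$, a contradiction. In particular \eqref{divide} holds whenever $y>0$.

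Next we show that $[x:y]<1$ for $x<y$. Otherwise $x>0$, and the largest $b$ with $[x:b]=1$ satisfies $x<b<1$. For $z<1$ close to $1$ we have $[x:z]<b<w$, where $w=[b:z]$. By \eqref{divide} we have $[[x:z]:w]=1$, and so $[b:w]=1$. Then $[x:w]=[[x:w]:[b:w]]=[x:b]=1$, contradicting the choice of $b$.

It follows from \eqref{divide} and the second inequality that $[y:z]$ is strictly increasing in $y$. For $0<y\leq z<w$, the two inequalities give $[y:z]=[[y:w]:[z:w]]>[y:w]$. The hypotheses are preserved by reflecting the interval, so $\pi_{x1}$ is also a homeomorphism. Since $\tau(x,y,z)=[\pi_{x1}y:\pi_{x1}z]$, we see that on strict triples $\tau$ is strictly increasing in $y$ and strictly decreasing in $z$. By reflection it is strictly decreasing in $x$.

Call an increasing bijection between intervals a \emph{similarity} if it preserves $\tau$. Each $\pi_{xz}$ is a similarity, and there is exactly one similarity between any two nondegenerate closed intervals. Let $\psi:[0,1]\to[\frac13,\frac23]$ be the similarity. The intervals $\psi^n[0,1]$ shrink to a single point $c\in(0,1)$. Indeed, if the intersection were $[a,b]$ with $a<b$, then $\psi$ would fix $a$ and $b$, and we would have $\tau(0,a,b)=\tau(\frac13,a,b)$.

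Let $L$ be the colimit of $[0,1]\xrightarrow{\psi}[0,1]\xrightarrow{\psi}\cdots$. This is an ordered set isomorphic to $\R$, and $\tau$ extends to it. Let $[\alpha_n,\omega_n]\subset L$ be the $n$th copy of $[0,1]$. For $x<y$ in $L$, the coordinates of $x$ and $y$ in the $n$th copy both tend to $c$. Hence $\tau(x,y,\omega_n)\to0$ and $\tau(\alpha_n,x,y)\to1$. So $\tau(x,y,-)$ maps the points above $y$ bijectively onto $(0,1)$, and $\tau(-,x,y)$ does the same for the points below $x$.

A similarity $[x,y]\to[x',y']$ therefore extends uniquely over $[x,z]$ for any $z>y$: we take the similarity onto $[x',z']$, where $\tau(x',y',z')=\tau(x,y,z)$. The same holds on the left, so it extends uniquely over $L$. Extending its inverse shows that the extension is onto. Thus the group $\Gamma$ of similarities of $L$ acts simply transitively on pairs $x<y$. In particular $\Gamma$ is nonabelian, and Solodov's theorem gives a map $h:L\to\R$.

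Since $\Gamma$ is transitive on pairs, $h$ is injective. Since $h$ is continuous somewhere and $\Gamma$ is transitive, $h$ is continuous. Normalize it so that $h(0)=0$ and $h(1)=1$ on the first copy of $[0,1]$. If $\gamma$ extends $\pi_{xz}$, then $\bar\gamma$ takes $hx$ to $0$ and $hz$ to $1$. So $h(\tau(x,y,z))=\bar\gamma(hy)=t(hx,hy,hz)$.
\end{proof}

\begin{proposition} \label{operad}
If an operad $P$ is classical, there is a unique isomorphism of operads $P\cong\K$.
\end{proposition}

\begin{proof}
We have $P(2)=D(\{0,1\})=*$. It follows that no identifications are made in $P(3)$ either, so $\rho:P(3)\to[0,1]$ is a homeomorphism. For $\xi\in P(S)$ put $\theta_{ijk}(\xi)=\rho(\xi|_{ijk})$. These functions satisfy \eqref{comp} with $\phi=\rho$.

Let $x=\rho(\xi)$. If $x_i<x_k$, then $\theta_{ijk}(\xi)$ depends only on $(x_i,x_j,x_k)$. Indeed, by Lemma \ref{fibers} it is $0$ if $x_i=x_j$, it is $1$ if $x_j=x_k$, and otherwise it can be read off from the unique element over the strict configuration with image $\{0,x_i,x_j,x_k,1\}$. Call this value $\tau(x_i,x_j,x_k)$. The function $\tau$ is continuous because $\rho$ is a quotient map, and $\tau(0,y,1)=y$ by naturality. The restriction of $\xi$ to the interval from $i$ to $k$ lies over the configuration $j\mapsto\tau(x_i,x_j,x_k)$. Hence $\tau$ is nondecreasing in the middle variable, and computing $\theta$ before and after this restriction gives \eqref{selfsim}.

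Let $h$ be as in Lemma \ref{equation}. After replacing $\rho$ by $h\circ\rho$ we may assume that $\tau=t$. Then $\theta=(\theta_{ijk})$ sends $\eta_y\in P(T)$ to the point of $\K(T)$ over $y$. We claim that $\theta$ is a bijection $P(S)\to\K(S)$. Let $x=yf\in\Delta(S)$. By induction $\theta:P[f]\to\K[f]$ is a bijection. By \eqref{comp}, the composite of the surjection $P[f]\to\rho^{-1}(x)$ with $\theta$ is therefore a bijection onto the fiber of $\K(S)$ over $x$. This proves the claim. As $P$ is compact, $\theta$ is a homeomorphism, and it is a map of operads by \eqref{comp}.

An automorphism of $\K$ is determined by its effect $h$ on $K_3=[0,1]$, which fixes the endpoints. The relation $t_{123}t_{134}=t_{124}$ on $K_4$ shows that $h$ is multiplicative, so $h(y)=y^\alpha$ with $\alpha>0$. By reflection $1-h(1-y)=y^\beta$. Comparing the two near $y=0$ gives $\alpha=\beta=1$.
\end{proof}

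\subsection*{The cyclohedra}
The gauge of a module over $\K$ satisfies no exact equation, and is only affine in the limit of small scales. We construct a coordinate on the circle one scale at a time, in the spirit of Reifenberg \cite{Re}. Passing from one scale to the next by Chaikin's corner cutting rule \cite{Ch} keeps the errors from accumulating.

\begin{proposition} \label{module}
Every geometric $\bDC_\K$-module $R$ is isomorphic to $\W$.
\end{proposition}

\begin{proof}
Let $\tau$ be a gauge for $R$. By Lemma \ref{criterion} it is enough to find $g\in\Homeo$ such that
\begin{equation} \label{goal}
\tau(ga,gb,gc)-t(a,b,c)\longrightarrow0\quad\text{uniformly as }c-a\to0 .
\end{equation}
For then $h=g^{-1}-g^{-1}(0)$ gives an isomorphism $E_R\to E_\W$ which preserves the condition $x_0=0$.

Consider a sequence of $n$-tuples $x_1\leq\dots\leq x_n$ with $0<x_n-x_1\to0$. Decorate them in any way, and pass to a subsequence along which all the $\tau_{ijk}$ converge. The subsequence has a cluster point in $E_R(\{1,\dots,n\})$, at which $x_1=x_n$. So the limits are the coordinates of a point of $K_n$. Its underlying configuration $0=y_1\leq\dots\leq y_n=1$ satisfies
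\begin{equation} \label{blowup}
\tau(x_i,x_j,x_k)\longrightarrow t(y_i,y_j,y_k)\qquad\text{whenever }y_i<y_k .
\end{equation}
We call the $y_i$ limit positions. Each estimate below involves a bounded number of points, and is proved by applying \eqref{blowup} to a sequence of counterexamples.

A \emph{grid} is a strictly increasing sequence $(x_i)_{i\in\Z}$ with $x_{i+N}=x_i+1$ for some $N$. Its mesh is $\max(x_{i+2}-x_i)$. We call a grid of mesh at most $1$ \emph{balanced} if all the numbers $u_i=\tau(x_i,x_{i+1},x_{i+2})$ lie in $[\frac14,\frac34]$.

\emph{Step 1. There are balanced grids of arbitrarily small mesh.} Call $y$ a midpoint of $[x,z]$ if $\tau(x,y,z)=\frac12$. Midpoints exist by continuity. Let $a_j=j/d$ for a large integer $d$, and choose a midpoint $c_j$ of each $[a_j,a_{j+1}]$. For each $a=a_j$ put $l_1=c_{j-1}$ and $r_1=c_j$, and choose midpoints $l_{n+1}$ of $[l_n,a]$ and $r_{n+1}$ of $[a,r_n]$. Then $l_n\to a$, since a limit $l<a$ would satisfy $\frac12=\tau(l,l,a)=0$. Similarly $r_n\to a$.

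We can find $p$ and $q$ with $\tau(l_p,a,r_q)\in[\frac14,\frac34]$. Suppose for example that $\tau(l_1,a,r_1)>\frac34$. The numbers $u=\tau(l_p,a,r_1)$ tend to $0$, and increasing $p$ by one replaces $u$ by $u/(2-u)+o(1)$, uniformly as $d\to\infty$. So for large $d$ they cannot jump over $[\frac14,\frac34]$. The case $\tau(l_1,a,r_1)<\frac14$ is symmetric. Now take the points $l_1,\dots,l_p,a,r_q,\dots,r_1$ for all $j$, making the choices periodically. On a consecutive triple not centered at some $a_j$, the value of $\tau$ is within $o(1)$ of $\frac13$, $\frac12$ or $\frac23$. So the grid is balanced for large $d$.

\emph{Step 2. Refinement.} Given a balanced grid, choose points $x'_{2i}<x'_{2i+1}$ in $(x_i,x_{i+1})$, periodically, at which $\tau(x_i,-,x_{i+1})$ takes the values $\frac14$ and $\frac34$. These form a new grid. If $x_i,x_{i+1},x_{i+2}$ have limit positions $0,u,1$, then the gaps between the limit positions of $x'_{2i},\dots,x'_{2i+3}$ are $\frac u2$, $\frac14$ and $\frac{1-u}2$. So $u'_{2i}-\frac12$ and $u'_{2i+1}-\frac12$ have the limits
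\[
\frac{u-\frac12}{1+2u}\qquad\text{and}\qquad\frac{u-\frac12}{3-2u}.
\]
Hence there is a nondecreasing function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that
\begin{equation} \label{contract}
|u'_{2i}-\tfrac12|,\ |u'_{2i+1}-\tfrac12|\ \leq\ \tfrac23|u_i-\tfrac12|+\omega(x_{i+2}-x_i).
\end{equation}
Start with a balanced grid $x^0$ of period $N$ whose mesh $\delta$ satisfies $\omega(\delta)\leq\frac1{12}$, and refine repeatedly to get grids $x^k$. The interval $J^k_i=[x^k_i,x^k_{i+2}]$ contains $J^{k+1}_{2i}$ and $J^{k+1}_{2i+1}$. So the mesh does not increase, and by \eqref{contract} all the grids are balanced.

The mesh tends to $0$. Otherwise K\"onig's lemma gives indices $i_{k+1}\in\{2i_k,2i_k+1\}$ such that the intervals $J^k_{i_k}=[p_k,r_k]$ decrease to $[p,r]$ with $p<r$. Let $q_k=x^k_{i_k+1}$, and let $q$ be a limit point of the $q_k$. Then $\tau(p,q,r)\geq\frac14$, so $q>p$. But $\tau(p_k,p_{k+1},q_k)\geq\frac14$, while $\tau(p,p,q)=0$. This is a contradiction. It now follows from \eqref{contract} that $\max_i|u^k_i-\frac12|\to0$.

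\emph{Step 3. The coordinate.} Let $g(a)$ be the point common to the nested intervals $J^k_{\lfloor2^kNa\rfloor}$. Then $g(a+1)=g(a)+1$. If $a<b$, the intervals for $a$ eventually lie strictly to the left of those for $b$. If $|a-b|<2^{-k}/N$, their $k$th intervals meet. So $g$ is strictly increasing and continuous.

To prove \eqref{goal}, take a sequence of triples $a\leq b\leq c$ with $0<c-a\to0$, and fix an integer $M>3$. Choose $k$ with $M\leq2^kN(c-a)<2M$, and let $i=\lfloor2^kNa\rfloor$. Pass to limit positions for the points $x^k_i,\dots,x^k_{i+2M+2}$ together with $ga$, $gb$ and $gc$. Since $k\to\infty$, the grid points are equally spaced in the limit. Rescale so that $x^k_{i+j}$ has position $j$. We may assume that $2^kNa-i$, $2^kNb-i$ and $2^kNc-i$ converge. The positions of $ga$, $gb$ and $gc$ differ from these three limits by numbers in $[-1,2]$, and the outer two limits are at least $M$ apart. So along this subsequence the difference in \eqref{goal} has a limit of absolute value at most $6/(M-3)$. As the sequence and $M$ were arbitrary, \eqref{goal} follows.
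\end{proof}

\subsection*{The cyclic structure}
As in \cite{CC}, a cyclic structure gives a group law on the circle. We straighten it by averaging.

\begin{proposition} \label{cyclic}
Let $R$ be a right $\DC_\K$-module whose restriction to $\bDC_\K$ is isomorphic to $\W$. Then there is a unique isomorphism $R\cong\W$ of $\DC_\K$-modules.
\end{proposition}

\begin{proof}
Identify the restriction with $\W$, and write $E=E^t$. The action of $\DC_\K$ on $R$ gives a map of modules $\epsilon:E\to R$. For each choice of basepoint $e\in\tilde S$, it takes the subspace where $x_e=0$ homeomorphically onto $R(S)$. Let $r_e$ be the resulting retraction of $E(S)$ onto this subspace. Then $r_er_{e'}=r_e$, and $r_e(\xi p)=r_{f(e)}(\xi)p$ for $p\in\K[f]$.

On a set with two elements $E=\Lambda$, and the retraction has the form $(a,b)\mapsto(0,\gamma_a(b))$ for $a\leq b\leq a+1$. By naturality $\gamma_a(a)=0$ and $\gamma_a(a+1)=1$, so we can extend $\gamma_a$ by $\gamma_a(b+1)=\gamma_a(b)+1$. Also by naturality, the configuration underlying $r_e(x,q)$ is $\gamma_{x_e}\circ x$. Thus $\gamma_a$ is nondecreasing and depends continuously on $a$, and
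\[
\gamma_0=\mathrm{id},\qquad\gamma_{\gamma_a(b)}\circ\gamma_a=\gamma_b .
\]
Taking $b=0$ shows that $\gamma_a$ is a homeomorphism. The same identities then show that the $\gamma_a$ form a compact subgroup $\Gamma$ of $\Homeo$.

The continuous function $t_{ijk}\circ r_e-t_{ijk}$ vanishes where $x_i=x_k$, by naturality and \eqref{comp}. Applying compactness to the sets $S$ with four elements, we find that $t(\gamma x,\gamma y,\gamma z)-t(x,y,z)\to0$ as $z-x\to0$, uniformly in the triple and in $\gamma\in\Gamma$. Using the Haar probability measure, define $h\in\Homeo$ by
\[
h(x)=\int_\Gamma(\gamma(x)-\gamma(0))\,d\gamma .
\]
Then $t(hx,hy,hz)$ is a weighted average of the numbers $t(\gamma x,\gamma y,\gamma z)$. So $h_*$ is an automorphism of $E$ by Lemma \ref{criterion}. Invariance of the measure gives $h(\gamma_a(b))=h(b)-h(a)$. Hence $h_*r_e\xi$ is $h_*\xi$ rotated so that $e$ lies at $0$. This holds for strict $\xi$, and so by density for all $\xi$. Therefore $h_*$ takes the fibers of $\epsilon$ to the orbits of $S^1$, and it induces an isomorphism $R\cong\W$.

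An automorphism of the $\DC_\K$-module $\W$ induces one of the quotient $\Lambda/S^1$. On based sets this applies a single homeomorphism $h$ of $[0,1]$ to every coordinate. Compatibility with the restriction which forgets the basepoint gives $h(y-x)=h(y)-h(x)$, so $h$ is the identity. Thus the automorphism fixes each $\eta_y$, and hence each $\eta_yp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{operad} and \ref{module} show that (2) implies (1), and the final assertions follow from Propositions \ref{operad} and \ref{cyclic}. It remains to show that (3) implies (2). The following argument applies to both $R$ and $P$.

Let $I$ be the realization of the simplicial set $\Delta[1]$. It is a quotient of $R(2)$ or $P(3)$, so it is path connected. Since $\Delta[1]$ is a simplicial lattice and finite limits are preserved, $I$ is a lattice in $\Top$ with least and greatest elements $0\neq1$. Moreover $\Delta[n]\subset\Delta[1]^n$ realizes to the space of nondecreasing $n$-tuples in $I$, naturally in $[n]$. The two copies of $\Delta[2]$ cover $\Delta[1]^2$ and realization preserves surjections, so $I$ is totally ordered. The sets $\{y\mid y\leq x\}$ and $\{y\mid y\geq x\}$ are closed, so a path from $0$ to $1$ passes through every $x$. Hence $I$ is compact, connected and separable, and it has the order topology. It is therefore isomorphic to $[0,1]$, which proves that the module is classical.

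For a surjection $f:S\to T$, the map $\A_P(T,-)\times P[f]\to\A_P(S,-)$ is levelwise injective, since the factors can be recovered by restriction. A functor which preserves finite limits preserves monomorphisms. So $R(T)\times P[f]\to R(S)$ is injective.
\end{proof}

\begin{remark}
The side conditions in (2) and (3) are needed. The $\bDC_\K$-module $\Delta$ is classical but does not have embedded faces. The module $\bDC_\K(-,\{0\})$ gives the functor $X\mapsto X(\{0\})$, which preserves all limits, but here $R(2)$ consists of two points. The next section shows that the condition on $|-|_P$ cannot be dropped either, even if the spaces and face maps are assumed to be the usual ones.
\end{remark}

\section{Metric trees} \label{sec:trees}
Let $\B(n)$ be the Boardman--Vogt model for $K_n$ \cite{BV}. A point is a planar rooted tree with $n$ leaves, in which every vertex has at least two incoming edges and every internal edge has a length in $[0,1]$. Edges of length $0$ may be contracted. We give the external edges length $1$, and composition is grafting along an edge of length $1$. To restrict to a set of leaves, take the subtree joining them to the root and replace each unbranched chain of edges by one edge, whose length is the maximum of their lengths. With $\B(0)=\B(1)=*$ this defines an operad $\B$. Its degeneracy maps commute with scaling the internal edges, so they are the ones obtained by regarding $K_n$ as the cone on its boundary.

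The tree in $\B(4)$ with no internal edges restricts to the same interior point of $\B(3)$ on all four triples. This is impossible in $\K$, where $t_{123}t_{134}=t_{124}$. So $\B\not\cong\K$, and by Proposition \ref{operad} the operad $\B$ is not classical.

Let $\phi:\B(3)\to[0,1]$ send the trees $(12)3$ and $1(23)$ with an edge of length $\mu$ to $(1-\mu)/2$ and $(1+\mu)/2$. Then $\B$ is separated by triples. Indeed, consider a proper interval of leaves from $i$ to $j>i$. The length of the edge which brackets it is the minimum, over the leaves $k$ outside it, of the length of the edge which brackets $i$ and $j$ in the restriction to $\{i,j,k\}$. Here a missing edge counts as having length $0$.

Let $\V(S)$ be the tree model for the cyclohedron \cite[Proposition 4.12]{An}. The leaves are now cyclically ordered, the root may have several incoming edges, and the leaves above each root edge are totally ordered. Every edge which does not end in a leaf has a length. If $|S|=n$, then $\V(S)$ is a union of $(n-1)$-cubes, one for each binary tree with a single root edge. Grafting gives the face maps $\V(T)\times\B[f]\to\V(S)$ for surjective $f$. We will supply degeneracy maps.

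\subsection*{Slowly varying gauges}
Forgetting a point of a configuration adds two gaps, while forgetting a leaf takes a maximum. As in tropical geometry, we reconcile the two by taking logarithms.

A \emph{scale} is a decreasing homeomorphism $s:[0,1]\to[0,\infty]$ such that $s(a/2)-s(a)$ is bounded for $a>0$. An example is $s(a)=-\log a$. Fix a scale, and put $\lambda(b)=\log\log(3+s(b))$ and $\chi(u)=u/(1+|u|)$, with $\chi(\infty)=1$. For $0\leq a\leq b\leq1$ with $b>0$, define
\[
\ell(a,b)=-\ell(b,a)=\chi\left(\frac{\log(1+s(a)-s(b))}{\lambda(b)}\right).
\]
This function is continuous, and $\ell(-,b)$ is a decreasing homeomorphism $[0,b]\to[0,1]$. We get a translation invariant gauge
\[
\tau(x,y,z)=\tfrac12\big(1-\ell(y-x,z-y)\big).
\]

\begin{lemma} \label{slow}
The following hold uniformly for positive arguments.
\begin{enumerate}
\item If $s(a)-s(a')$ and $s(b)-s(b')$ stay bounded and $\max(a,b)\to0$, then $\ell(a,b)-\ell(a',b')\to0$.
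\item If $a\leq b\leq c$ and $c\to0$, then $\ell(a,c)-\max(\ell(a,b),\ell(b,c))\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi(\kappa u+\varepsilon)-\chi(u)\to0$ as $\kappa\to1$ and $\varepsilon\to0$, uniformly in $u\in\R$. In (1), the signed numerator is a $1$-Lipschitz function of $s(a)-s(b)$, so it changes by a bounded amount. The two denominators tend to infinity and their ratio tends to $1$. This proves (1).

For (2), fix $M>0$. If $\log(1+s(b)-s(c))\geq M\lambda(c)$, then both terms lie in $[\chi(M),1]$. Otherwise $s(b)-s(c)\leq(\log(3+s(c)))^M$, so $\lambda(b)/\lambda(c)\to1$. The numerator for $(a,c)$ is within $\log2$ of the larger of the other two numerators, so in this case the difference tends to $0$. Now let $M\to\infty$.
\end{proof}

\begin{theorem} \label{treemodule}
For every scale $s$, the cyclohedra $\V(S)$ and their face maps extend to a functor $\V_s:(\DC_+)_\B^{op}\to\Top$ which is geometric with gauge $\tau$. Thus $|-|_{\V_s}$ extends geometric realization and preserves finite limits, and the cyclic bar construction on a $\B$-algebra has a natural continuous action of $S^1$.
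\end{theorem}

\begin{proof}
The space $E^\tau(S)$ is Hausdorff and is homeomorphic to $S^1\times E^\tau(S)/S^1$. By Lemma \ref{construct} and Proposition \ref{limits}, it is therefore enough to construct continuous bijections $\V(S)\to E^\tau(S)/S^1$ which commute with the face maps.

Consider a tree with $n$ leaves. Give the root the weight $1$. If an edge of length $\mu$ leads from a vertex $v$ toward the root and ends at $v'$, define the weight $a_v\in[0,a_{v'}]$ by $\ell(a_v,a_{v'})=\mu$. If $a_{v'}=0$, set $a_v=0$. The weights depend continuously on the lengths, and $a_v=0$ exactly when there is an edge of length $1$ between $v$ and the root.

There are $n$ gaps between cyclically consecutive leaves. If two leaves are consecutive in the order above one root edge, assign their gap to the vertex where their paths to the root meet. Assign the other gaps to the root. Let $x$ be the configuration, defined up to rotation, whose gaps are proportional to the weights of their vertices. The sets of points which coincide in $x$ are the sets of leaves of the maximal subtrees lying above edges of length $1$. We use these subtrees as the decoration.

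Contracting an edge of length $0$ changes nothing, so this defines a map on $\V(S)$, and the map commutes with grafting. A tree whose lengths all lie in $(0,1)$ gives a strict configuration. Every strict configuration comes from exactly one such tree: the largest gaps belong to the root, they cut $S$ into blocks, and we repeat this in each block. An arbitrary tree is obtained from one of these by grafting in a unique way. So the map is a bijection.

We check continuity on each cube. The configuration $x$ is continuous, so we need only consider $\tau_{ijk}$ near a point where $x_i=x_k$. The gap at the root is positive, so $i<j<k$ are in the order given by the binary tree. Let $v$ be the vertex where $i$ and $j$ meet, and $w$ the vertex where $j$ and $k$ meet. By symmetry assume that $v$ lies above $w$, and let $\mu$ be the maximum of the lengths between them. At every point of the cube where $x_i=x_k$ we have $\tau_{ijk}=(1-\mu)/2$. At the other points $a_w>0$, and
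\[
a_v/n\leq x_j-x_i\leq na_v,\qquad a_w/n\leq x_k-x_j\leq na_w .
\]
Multiplying the argument of $s$ by a bounded factor changes its value by a bounded amount. So for $a_v>0$, Lemma \ref{slow} gives
\[
\ell(x_j-x_i,x_k-x_j)=\ell(a_v,a_w)+o(1)=\mu+o(1)\qquad\text{as }a_w\to0 .
\]
For $a_v=0$ all three terms equal $1$. Since $\mu$ is continuous, so is $\tau_{ijk}$.
\end{proof}

\section{Homeomorphisms of the circle} \label{sec:sym}
Let $P$ be a compact operad and $R$ a geometric $\bDC_P$-module. Let $G_R$ be the group of natural automorphisms of the functor $X\mapsto|X|_R$ on left $\DC_P$-modules. In particular $G_R$ acts on the cyclic bar construction on any $P$-algebra.

\begin{lemma} \label{aut}
The group $G_R$ can be identified with the group of those $h\in\Homeo$ for which $h_*$ is an automorphism of $E_R$.
\end{lemma}

\begin{proof}
By \eqref{induce} and the Yoneda lemma, $G_R$ is the automorphism group of the module $E_R$. An automorphism acts on $E_R(1)=S^1$ by a homeomorphism $h$. By naturality it takes a strict configuration $y$ to a configuration with the distinct points $h(y_i)$, in the same cyclic order. So $h$ preserves orientation and $\eta_y$ goes to $\eta_{hy}$. Then $\eta_yp$ goes to $\eta_{hy}p$, so the automorphism is $h_*$.
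\end{proof}

\subsection*{Symmetric homeomorphisms}
Gardiner and Sullivan \cite{GS} call $h\in\Homeo$ \emph{symmetric} if
\[
\frac{h(x+\delta)-h(x)}{h(x)-h(x-\delta)}\longrightarrow1\quad\text{uniformly in }x\text{ as }\delta\to0 .
\]
Every $C^1$ diffeomorphism is symmetric. A piecewise linear homeomorphism with a corner is not.

\begin{theorem} \label{symm}
The group $G_\W$ is the group of symmetric homeomorphisms.
\end{theorem}

\begin{proof}
By Lemmas \ref{criterion} and \ref{aut}, we have $h\in G_\W$ exactly when $t(hx,hy,hz)-t(x,y,z)\to0$ uniformly as $z-x\to0$. Taking $y=(x+z)/2$ shows that such an $h$ is symmetric. Conversely, let $h$ be symmetric and divide $[x,z]$ into $N$ equal parts. The ratios of the lengths of their images tend to $1$. Since $h$ is monotone, the difference is then at most $1/N+o(1)$ in absolute value for all $y$. Now let $N\to\infty$.
\end{proof}

\subsection*{The groups that can act}
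We give $\Homeo$ the uniform topology. Condition (1) below allows every choice of degeneracy maps on the associahedra.

\begin{theorem} \label{groups}
For a subgroup $G\subset\Homeo$ the following are equivalent.
\begin{enumerate}
\item $G\subset G_R$ for some geometric module $R$ over some compact operad $P$ with $P(2)=\{m\}$ and $m\circ_1m\neq m\circ_2m$.
\item $G\subset G_{\V_s}$ for some scale $s$.
\item $G$ lies in a countable union of compact subsets of $\Homeo$.
\end{enumerate}
The group $\Homeo$ itself does not satisfy these conditions.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\tau$ be a gauge for $R$. Let $H_n$ be the set of $h\in\Homeo$ such that
\[
|\tau(hx,hy,hz)-\tau(x,y,z)|\leq\tfrac14\qquad\text{whenever }0<z-x\leq1/n .
\]
By Lemma \ref{criterion}, the group $G_R$ lies in the union of the sets $H_n\cap H_n^{-1}$. By the Arzel\`a--Ascoli theorem, (3) will follow once we know that each $H_n$ is equicontinuous.

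Take a sequence in $H_n$, with lifts satisfying $0\leq h(0)<1$. By Helly's theorem a subsequence converges pointwise to a nondecreasing function $g$. Suppose that $g$ has a jump at $a$. For $x<a<y<z$ with $z-x\leq1/n$, the inequality defining $H_n$ passes to $g$. Letting $x$ and $y$ tend to $a$ gives $\tau(g(a-),g(a+),g(z))\leq\frac14$. Letting $z$ tend to $a$ then gives $1\leq\frac14$. So $g$ is continuous. Since the functions are monotone, the convergence is uniform. This proves equicontinuity.

Now assume (3). Then $G\subset\bigcup_kC_k$, where $C_0\subset C_1\subset\cdots$ are compact and closed under inversion. Choose $1=a_0>a_1>\dots>0$ such that $a_{k+1}\leq a_k/2$, and such that every element of $C_k$ takes arcs of length at most $a_{k+1}$ to arcs of length at most $a_k$. Define $s$ by $s(a_k)=k$ and linear interpolation. Then $s(a/2)-s(a)\leq2$, so $s$ is a scale.

Let $h\in C_n$ and let $J$ be an arc. If $s(|J|)\in[k+1,k+2]$ with $k\geq n$, then $s(|hJ|)\geq k$. Hence $s(|J|)-s(|hJ|)\leq n+2$ for all arcs $J$. The same holds for $h^{-1}$, so $s(|J|)-s(|hJ|)$ is bounded. By Lemma \ref{slow}(1) and Lemma \ref{criterion} we get $h\in G_{\V_s}$. This proves (2).

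Finally, given compact sets $C_1,C_2,\dots$, choose $1>b_1>b_2>\cdots$ tending to $0$ such that the elements of $C_k$ take arcs of length $b_k$ to arcs of length less than $2^{-k}$. A homeomorphism with $h(0)=0$ and $h(b_k)=2^{-k}$ for all $k$ lies in no $C_k$. So $\Homeo$ does not satisfy (3).
\end{proof}

For example, a single module $\V_s$ admits all $h\in\Homeo$ which are H\"older continuous with H\"older continuous inverse. These include the piecewise linear ones. We also see that the uniqueness in Theorem \ref{main} is special to the configuration space degeneracies.

\begin{corollary}
There are uncountably many isomorphism classes among the $\DC_\B$-modules $\V_s$.
\end{corollary}

\begin{proof}
By the last paragraph of the proof of Proposition \ref{cyclic}, an isomorphism $\V_s\cong\V_{s'}$ is the identity on decorated configurations. So isomorphic modules give the same subgroup of $\Homeo$. By Theorem \ref{groups}, every homeomorphism lies in some $G_{\V_s}$, but countably many of these groups cannot cover $\Homeo$.
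\end{proof}

\begin{remark}
We have geometric modules for the two standard choices of degeneracy maps on the associahedra, $\K$ and $\B$. We do not know whether every choice admits one.
\end{remark}

\end{document}
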